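\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Intrinsic reconstitution with unknown symmetry]{Intrinsic reconstitution in cryo-electron microscopy with unknown symmetry: common lines and Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the common lines problem of cryo-electron microscopy for molecules with an arbitrary, unknown point group. The input is one candidate common line for each pair of $N$ images, correct only with probability $p$. If $p\geq C\sqrt{\log N/N}$, a spectral algorithm finds the group and recovers the orientations with mean square error $O(1/(p^{2}N))$. In the presence of angular noise this rate is minimax optimal. The viewing distribution is unknown, and need only give no mass to great circles. Under the same condition on $p$, a mixture of molecules with different unknown symmetries can be sorted without error. The mechanism is that the maximal eigenspaces of a family of common lines operators form the ring of invariants of the group, and that this ring places the images on a Kleinian singularity.
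\end{abstract}

\maketitle

\section{Introduction}

In cryo-electron microscopy (cryo-EM), a molecule is to be reconstructed from projection images whose orientations were not recorded. The Fourier transforms of two such images agree along a line. Vainshtein and Goncharov \cite{VG} and van Heel \cite{VH} showed that these \emph{common lines} determine the orientations. Singer and Shkolnisky \cite{SS} found an eigenvector method which tolerates a large majority of wrongly detected lines, and Hadani and Singer \cite{HS} explained its success: for uniformly distributed views, the maximal eigenspace of the common lines operator is a copy of the physical space $\R^{3}$, and it is isolated by a spectral gap.

This theory assumes that the molecule has no symmetry, whereas many protein complexes and viruses are symmetric. With a point group $G$, two images share $|G|$ lines, and nothing tells which group element a detected line belongs to. The eigenspace $\R^3$ shrinks to a line for cyclic groups and disappears for all the others. Separate algorithms have been designed for the cyclic groups \cite{PS}, for $\mathsf{D}_{2}$ \cite{RS}, and for the tetrahedral and octahedral groups \cite{GS}. Recently, Shi, Singer, Wang and Yang \cite{SSWY} gave a semidefinite relaxation covering all groups. These methods take $G$ as an input, and their tolerance of wrong lines is supported by experiments. We are not aware of a proof of it for any nontrivial $G$. Rigorous tests for an unknown symmetry were given by Sharon and Xu \cite{SX} for multi-reference alignment, a model without projection. The recent identifiability theorem for the method of moments \cite{Bal} concerns generic, hence asymmetric, molecules.

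\subsection{Main results}

We construct one algorithm which applies to every point group and is told neither the group, nor the viewing distribution, nor the detection rate. It rests on two facts.

\begin{itemize}
\item For each degree $k$ there is a common lines operator whose maximal eigenspace consists of the $G$-invariant polynomials of degree $k$, and this eigenspace is isolated by a spectral gap.
\item The highest Fourier coefficient of an invariant on an image plane is its value at a point of the null cone in $\C^{3}$. The quotient of this cone by $G$ is a Kleinian singularity. Bringing its one equation to normal form recovers Euclidean coordinates.
\end{itemize}

We now describe the model and state the theorems.

\subsection{Mathematical model}

The molecule is a function on $\R^{3}$ whose symmetry group is a finite subgroup $G\subset\mathrm{SO}(3)$. Thus $G$ is cyclic ($\mathsf{C}_{n}$, $n\geq1$), dihedral ($\mathsf{D}_{n}$, $n\geq2$), tetrahedral ($\mathsf{T}$), octahedral ($\mathsf{O}$) or icosahedral ($\mathsf{I}$). The algorithm receives an integer $K\geq15$, and in the cyclic and dihedral cases we assume $n<K$.

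The orientation of an image is a \emph{frame}, that is, a linear isometric embedding $R:\R^{2}\to\R^{3}$. Its viewing direction is $Re_{1}\times Re_{2}$. The frames $R$ and $gR$, $g\in G$, produce the same image.

\medskip
\noindent\textbf{Assumption on the views.} The frames $R_{1},\dots,R_{N}$ are independent with a common law $\mu$, under which the viewing direction lies on any given great circle with probability zero.
\medskip

Every law with a density qualifies, however small its support. Some assumption is needed: if $G$ is trivial and all views lie on one great circle, all image planes share the same line.

An estimate consists of a group $\widehat G$ and frames $\widehat R_{1},\dots,\widehat R_{N}$. Its error is measured modulo the unavoidable ambiguities:
\begin{equation*}
\Err=\min_{Q}\frac1N\sum_{i=1}^{N}\min_{g\in G}\|\widehat R_{i}-QgR_{i}\|_{F}^{2},
\end{equation*}
where $Q$ runs over the elements of $\mathrm{O}(3)$ with $QGQ^{-1}=\widehat G$. If there are none, we give $\Err$ its largest possible value, $8$.

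\subsection{The common lines datum}

Let $u(\alpha)=(\cos\alpha,\sin\alpha)$. A \emph{common line} of frames $R,R'$ with distinct planes is a pair of angles $(a,b)$ with $Ru(a)=R'u(b)$. It is unique up to adding $(\pi,\pi)$. By the Fourier slice theorem, images $i$ and $j$ agree along the common line of $R_{i}$ and $gR_{j}$ for every $g\in G$.

We use the detection model of \cite{SS}, with symmetry and angular noise added. Given the frames, a datum $(\alpha_{ij},\alpha_{ji})$ is produced independently for each pair $i<j$.

\begin{itemize}
\item With probability $1-p$, it is uniform on the torus.
\item With probability $p$, an element $g\in G$ is drawn with probability $\omega_{ij}(g)$, and the datum is the common line of $R_{i}$ and $gR_{j}$, with the representative chosen by a fair coin. Independent Gaussian noise of known variance $\sigma^{2}\geq0$ is added to both angles.
\end{itemize}

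The weights $\omega_{ij}(g)$ may depend on the frames in any way, provided that they are at least some $\omega_{0}>0$. To allow for dependent errors, an adversary may afterwards move every angle by at most $\delta$, and replace the data of a set of pairs in which each image occurs at most $\delta N$ times.

\subsection{The recovery theorems}

The algorithm, described in Subsection \ref{alg_sub}, has one tolerance parameter $\tau$. It consists of $K$ symmetric eigenproblems of size at most $(K+1)N$, some further linear algebra, and one minimization of fixed size per image.

Throughout, $C_{0}$ is a sufficiently large constant depending only on $K$ and $\sigma$. The positive constants $c,C$ may change from line to line and depend on $K,\sigma,G,\mu,\omega_{0}$, but not on $N,p,\delta,\tau$.

\begin{theorem}\label{main_thm}
Suppose that $C_{0}(\sqrt{\log N/N}+\delta)\leq\tau\leq cp$. Then the algorithm finds $G$, up to conjugacy, with probability at least $1-CN^{-5}$, and
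\begin{equation*}
\E\Err\leq\frac{C}{p^{2}}\Big(\frac1N+\delta^{2}\Big).
\end{equation*}
\end{theorem}

For $\delta=0$ one takes $\tau=C_{0}\sqrt{\log N/N}$, and the hypothesis becomes $p^{2}N\geq C\log N$. Up to the logarithm, this is the order of the threshold predicted in \cite{SS} for asymmetric molecules and uniform views. The next theorem shows that the rate cannot be improved, and that the threshold can be improved at most by that logarithm.

\begin{theorem}\label{lower_thm}
Suppose that $\sigma>0$, $\delta=0$, $\omega_{ij}=1/|G|$, and that $\mu$ is invariant under in-plane rotations. Then every estimator, even one which knows $G$, $\mu$ and $p$, satisfies $\E\Err\geq c\min\{1,1/(p^{2}N)\}$.
\end{theorem}

A sample may also contain several species of molecules. Let each image belong, independently, to species $s$ with probability $\pi_{s}>0$. Each of the finitely many species has its own group $G_{s}$ and law $\mu_{s}$, as above. Pairs within a species follow the model above with $\delta=0$, and pairs from different species give uniform data. The constants $c,C$ now depend on all the $\pi_{s},G_{s},\mu_{s}$.

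\begin{theorem}\label{mix_thm}
If $p^{2}N\geq C\log N$, then a polynomial time spectral algorithm, given only the data, $K$ and $\sigma$, returns the exact partition of the images into species with probability at least $1-CN^{-5}$. Hence the conclusions of Theorem \ref{main_thm} hold for every species.
\end{theorem}

For earlier approaches to mixtures through common lines, see \cite{AS,LS,MDVK}.

\begin{remark}
These theorems concern the detected lines. We do not analyze their detection from raw images, for which the independence above is an idealization. We also make no attempt to evaluate the constants $c,C$.
\end{remark}

\subsection{Analytic set-up}

The reason behind the theorems is easiest to see in the limit of infinitely many uniform views. A \emph{section of degree $k$} assigns to each $x\in S^{2}$ a homogeneous polynomial $f(x,\cdot)$ of degree $k$ on $x^{\perp}$. We regard it as a function of the orthonormal pair $(x,u)$, and use the $L^{2}$ norm of the invariant probability measure on such pairs. The \emph{common lines Laplacian} $\mathcal{L}_{k}$ is defined by
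\begin{equation*}
\langle f,\mathcal{L}_{k}f\rangle=\frac{1}{2|G|}\sum_{g\in G}\iint\big(f(x,u)-f(y,g^{-1}u)\big)^{2}\,dx\,dy,
\end{equation*}
where $u$ is a unit vector in $x^{\perp}\cap gy^{\perp}$. Let $A_{k}$ be the space of real $G$-invariant homogeneous polynomials of degree $k$ on $\R^{3}$. Each of them defines a section by restriction.

\begin{theorem}\label{gap_thm}
For every finite $G\subset\mathrm{SO}(3)$ and every $k\geq1$, the kernel of $\mathcal{L}_{k}$ is $A_{k}$, and the rest of its spectrum is at least $(k+2)^{-1/2}$.
\end{theorem}

The bound does not depend on the group. For trivial $G$, the operator $(I-\mathcal{L}_{1})/2$ is the one studied in \cite{HS}, and $A_{1}$ is their model of space. In general, the common lines yield the ring $\bigoplus_k A_{k}$, which is an intrinsic model of $\R^{3}/G$.

Several ingredients have precedents. Coifman, Shkolnisky, Sigworth and Singer \cite{CSSS} obtained coordinates as eigenvectors of an averaging operator on Fourier rays. The gluing of polynomials along common lines is a form of the Helgason--Ludwig conditions \cite{N}. Higher angular frequencies are used in \cite{BCLS,FGZ}, and the spaces of invariants in \cite{SSWY}. A sequel to \cite{HS} on point symmetries was announced by Gurevich, Hadani and Singer; we have not seen it.

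\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{prelim_sec} recalls Klein's invariants and presents the algorithm.
\item Section \ref{spec_sec} contains the spectral analysis and the proof of Theorem \ref{gap_thm}.
\item Sections \ref{rec_sec} and \ref{mix_sec} prove Theorems \ref{main_thm} and \ref{mix_thm}.
\item Appendix \ref{proofs_sec} proves the technical propositions and Theorem \ref{lower_thm}.
\end{itemize}

\section{Preliminaries and the algorithm}\label{prelim_sec}

\subsection{The null cone}

Write $r^{2}=x^{2}+y^{2}+z^{2}$, and let $\mathcal{N}\subset\C^{3}$ be the cone $r^{2}=0$. A frame $R$ gives the point $w(R)=Re_{1}+\ii Re_{2}$ of $\mathcal{N}$, and we put $w_{i}=w(R_{i})$. Conversely, if $a+\ii b\in\mathcal{N}$ is nonzero, with $a,b$ real, then $a\perp b$ and $|a|=|b|$, so that it has an \emph{associated frame} $(a,b)/|a|$. The basic identity is
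\begin{equation}\label{top_eq}
(F\circ R)(1,\ii)=F(w(R)),\qquad F\in A_{k}.
\end{equation}
Its left side is computed inside the image plane. It equals $2^{k}$ times the coefficient of $e^{-\ii k\alpha}$ in $F(Ru(\alpha))$.

Let $B_{k}=A_{k}/r^{2}A_{k-2}$ be the real vector space of restrictions of $A_{k}$ to $\mathcal{N}$, and let $h_{k}=\dim B_{k}$. We fix norms on $A_k$ and $B_k$.

\subsection{Klein's invariants}

Since $\mathcal{N}\simeq\C^{2}/\{\pm1\}$, the quotient $\mathcal{N}/G$ is the quotient of $\C^{2}$ by a finite subgroup of $\mathrm{SU}(2)$. We use the classical description of its coordinate ring \cite{Kl}, \cite[Ch.~4]{Sp}: \emph{the $G$-invariant polynomial functions on $\mathcal{N}$ are generated by three elements $Y_{j}\in B_{k_{j}}$, whose relations are the multiples of one polynomial $\rho$.} With $G$ in standard position, which we assume from now on, they are as follows. Here $U+\ii V=(x+\ii y)^{n}$, $e=x^{2}y^{2}+y^{2}z^{2}+z^{2}x^{2}$ and $d=(x^{2}-y^{2})(y^{2}-z^{2})(z^{2}-x^{2})$.
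\begin{equation*}
\begin{array}{llll}
G & k_{1},k_{2},k_{3} & Y_{1},Y_{2},Y_{3} & \rho\\ \hline
\mathsf{C}_{1} & 1,1,1 & x,\ y,\ z & Y_{1}^{2}+Y_{2}^{2}+Y_{3}^{2}\\
\mathsf{C}_{n},\ n\geq2 & 1,n,n & z,\ U,\ V & Y_{2}^{2}+Y_{3}^{2}-(-1)^{n}Y_{1}^{2n}\\
\mathsf{D}_{2} & 2,2,3 & x^{2},\ y^{2},\ xyz & Y_{3}^{2}+Y_{1}Y_{2}(Y_{1}+Y_{2})\\
\mathsf{D}_{n},\ n\geq3 & 2,n,n+1 & z^{2},\ U,\ zV & Y_{3}^{2}+Y_{1}Y_{2}^{2}-(-1)^{n}Y_{1}^{n+1}\\
\mathsf{T} & 3,4,6 & xyz,\ e,\ d & Y_{3}^{2}+4Y_{2}^{3}+27Y_{1}^{4}\\
\mathsf{O} & 4,6,9 & e,\ (xyz)^{2},\ xyz\,d & Y_{3}^{2}+4Y_{1}^{3}Y_{2}+27Y_{2}^{3}\\
\mathsf{I} & 6,10,15 & \text{icosahedral forms} & Y_{3}^{2}+Y_{2}^{3}+Y_{1}^{5}
\end{array}
\end{equation*}
In the last row the $B_{k_{j}}$ are lines, and real generators can be scaled to satisfy the stated relation because $3$ and $5$ are odd. We give the variable $Y_{j}$ the weight $k_{j}$, and write $Y=(Y_{1},Y_{2},Y_{3}):\mathcal{N}\to\C^{3}$. In every row, $k_{3}\leq K$ and $\rho$ has weight $2k_{3}$.

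For $k\in\{k_{1},k_{2},k_{3}\}$, the generators of weight $k$ form a basis of $B_{k}$, with one exception. If $k=\nu k_{1}$ for an integer $\nu\geq2$, the power $Y_{1}^{\nu}$ must be added. In that case $h_{k_{1}}=1$.

The numbers $h_{1},\dots,h_{K}$ determine $G$. Indeed, $k_{1}$ is the first $k\geq1$ with $h_{k}>0$, and the values $3,4,6$ identify $\mathsf{T},\mathsf{O},\mathsf{I}$. For the two families,
\begin{equation}\label{molien_eq}
h_{k}(\mathsf{C}_{n})=2\lfloor k/n\rfloor+1,\qquad h_{k}(\mathsf{D}_{n})=\lfloor k/n\rfloor+\mathbf{1}_{k\text{ even}},
\end{equation}
which determines $n$.

Let $\mathcal{G}$ be the group of invertible real polynomial maps $\Phi=(\Phi_{1},\Phi_{2},\Phi_{3})$ with $\Phi_{j}$ homogeneous of weight $k_{j}$. Such a map is block triangular. Its \emph{leading block} is the linear map it induces on the variables of weight $k_{1}$.

\begin{proposition}\label{normal_prop}
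The following properties hold.
\begin{enumerate}
\item If $\rho'$ is a real form of weight $2k_{3}$ sufficiently close to $\rho$, then $\rho'\circ\Phi=\rho$ for some $\Phi\in\mathcal{G}$ with $\|\Phi-\mathrm{Id}\|\leq C\|\rho'-\rho\|$.
\item If $\Phi\in\mathcal{G}$ and $\rho\circ\Phi\in\R^{\times}\rho$, then $\Phi(Y(w))=Y(\lambda Qw)$ on $\mathcal{N}$, for some $\lambda>0$ and some $Q\in\mathrm{O}(3)$ normalizing $G$.
\item For each compact $\Omega\subset\mathcal{N}\setminus\{0\}$ there are $c,C$ such that, if $w\in\Omega$, $w'\in\mathcal{N}$ and $|Y(w')-Y(w)|\leq c$, then $\min_{g\in G}|w'-gw|\leq C|Y(w')-Y(w)|$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{normal_app}. It shows that the normal form is reached by completing squares, rescaling and, for $\mathsf{D}_{2}$, factoring a cubic.

\subsection{The operators of common lines}

Let $\mathcal{P}_{k}$ be the space of real homogeneous polynomials of degree $k$ on $\R^{2}$. We view its elements as functions of the angle, with the norm of $L^{2}(d\alpha/2\pi)$, and write $\bar h$ for the mean of $h$. Let
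\begin{equation*}
\mathcal{H}_{k}=\mathcal{P}_{k}^{N},\qquad\|f\|^{2}=\frac1N\sum_{i}\|f_{i}\|^{2}.
\end{equation*}
Likewise, $\C^{N}$ carries the real inner product $N^{-1}\operatorname{Re}\sum_i a_{i}\overline{b_{i}}$.

For a trigonometric polynomial $h$, let $h^{\sharp}$ be obtained by multiplying its $m$th Fourier coefficient by $e^{m^{2}\sigma^{2}/2}$. Then $\E h^{\sharp}(a+\xi)=h(a)$ for $\xi\sim N(0,\sigma^{2})$. Put
\begin{equation*}
\psi_{\alpha,\beta}(h,h')=(h^{2})^{\sharp}(\alpha)+(h'^{2})^{\sharp}(\beta)-2h^{\sharp}(\alpha)h'^{\sharp}(\beta),
\end{equation*}
which is $(h(\alpha)-h'(\beta))^{2}$ when $\sigma=0$. Its average over the torus is $\bar\psi(h,h')=\|h\|^{2}+\|h'\|^{2}-2\bar h\bar h'$. The \emph{common lines operator of degree $k$} is the symmetric operator $S_{k}$ on $\mathcal{H}_{k}$ with
\begin{equation}\label{S_eq}
\langle f,S_{k}f\rangle=\frac{1}{N^{2}}\sum_{i<j}\Big(\bar\psi(f_{i},f_{j})-\psi_{\alpha_{ij},\alpha_{ji}}(f_{i},f_{j})\Big).
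\end{equation}

\subsection{The algorithm}\label{alg_sub}

If one of the following steps cannot be carried out, the output is arbitrary.

\begin{description}
\item[Step 1. Eigenspaces] Let $\hat p$ be the largest eigenvalue of all the $S_{k}$, $1\leq k\leq K$. Let $E_{k}$ be the span of the eigenvectors of $S_{k}$ with eigenvalue at least $\hat p-\tau$.

\item[Step 2. The group] Put $d_{-1}=0$, $d_{0}=1$ and $d_{k}=\dim E_{k}+\mathbf{1}_{k\text{ even}}$. Let $\widehat G$ be the group with $h_{k}=d_{k}-d_{k-2}$ for $1\leq k\leq K$. The remaining steps use its row of the table.

\item[Step 3. Generators] Define $\mathrm{ev}:\mathcal{H}_{k}\to\C^{N}$ by $\mathrm{ev}(f)_{i}=f_{i}(1,\ii)$. For $k\in\{k_{1},k_{2},k_{3}\}$, let $\widehat B_{k}\subset\C^{N}$ be the real span of the $h_{k}$ leading left singular vectors of the real linear map $\mathrm{ev}|_{E_{k}}$. Choose the vectors $y^{(j)}$ with $k_{j}=k$ as an orthonormal basis of $\widehat B_{k}$. If $k=\nu k_{1}$ with $\nu\geq2$, choose instead an orthonormal basis of the hyperplane of $\widehat B_{k}$ orthogonal to $(\theta(y_{i}^{(1)}))_{i}$, where $\theta(\zeta)=\zeta^{\nu}/(1+|\zeta|^{\nu})$. Image $i$ now has a point $y_{i}=(y_{i}^{(1)},y_{i}^{(2)},y_{i}^{(3)})\in\C^{3}$.

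\item[Step 4. The equation] Let $m(y)$ be the vector of monomials of weight $2k_{3}$. Let $\hat\rho$ be the form whose coefficient vector is a unit eigenvector for the least eigenvalue of
\begin{equation*}
\Gamma=\frac1N\sum_{i}\frac{\operatorname{Re}\,m(y_{i})m(y_{i})^{*}}{1+|m(y_{i})|^{2}}.
\end{equation*}
Find $\widehat\Phi\in\mathcal{G}$ with $\hat\rho\circ\widehat\Phi\in\R^{\times}\rho$. Compose it with a dilation $Y_{j}\mapsto\lambda^{k_{j}}Y_{j}$ so that its leading block has norm one.

\item[Step 5. Orientations] Let $\hat w_{i}$ minimize $|Y(w)-\widehat\Phi^{-1}(y_{i})|$ over $w\in\mathcal{N}$, and let $\widehat R_{i}$ be its associated frame.
\end{description}

\section{Spectral analysis of the operators of common lines}\label{spec_sec}

\subsection{Uniform views: proof of Theorem \ref{gap_thm}}

Let $x,y$ be independent and uniform on $S^{2}$, and let $u$ be one of the two unit vectors orthogonal to both, chosen at random. Then $(x,u)$ is a uniform orthonormal pair, and $y$ is obtained by rotating $x$ about $u$ through an independent angle $\vartheta$ with density $|\sin\vartheta|/4$ on $(-\pi,\pi)$. Let $\mathcal{C}$ be the operator on functions of $(x,u)$ which averages over this rotation. It commutes with $\mathrm{SO}(3)$. If $f'$ is the average of $f$ over $G$, then
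\begin{equation*}
\langle f,\mathcal{L}_{k}f\rangle=\|f\|^{2}-\langle f',\mathcal{C}f'\rangle .
\end{equation*}
The operator $\mathcal{C}$ is a convolution on each circle $\{x:x\perp u\}$. Its eigenvalues, the Fourier coefficients of the density, are $1/(1-m^{2})$ for even $m$ and $0$ for odd $m$. Only $m=0$ gives a positive value. Hence $\mathcal{C}\leq\Pi$, the orthogonal projection onto functions of $u$ alone.

Clearly $\mathcal{L}_{k}A_{k}=0$. Let $f\perp A_{k}$, so that also $f'\perp A_{k}$. Expand $\phi=\Pi f'=\sum_\ell\phi_{\ell}$ in spherical harmonics. Each $\phi_{\ell}$ is $G$-invariant. If $\ell\leq k$ and $\ell\equiv k\pmod 2$, then $r^{k-\ell}\phi_{\ell}\in A_{k}$, so $\|\phi_{\ell}\|^{2}=\langle f',\phi_{\ell}\rangle=0$.

Let $\Pi_{k}$ be the projection onto sections of degree $k$. For the rotation of $u$ about $x$, it retains the frequencies $-k,-k+2,\dots,k$. The mean of a harmonic of degree $\ell$ over the circle at distance $\alpha$ from $u$ is its value at $u$ times the Legendre polynomial
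\begin{equation*}
P_{\ell}(\cos\alpha)=\sum_{j=0}^{\ell}a_{j}a_{\ell-j}e^{\ii(\ell-2j)\alpha},\qquad a_{j}=4^{-j}\binom{2j}{j}.
\end{equation*}
Therefore $\Pi\Pi_{k}\Pi$ acts on these harmonics by a scalar $m_{\ell}$, the sum of the retained coefficients. If $\ell\not\equiv k\pmod 2$, then $m_{\ell}=0$. Let $\ell=k+2t$ with $t\geq1$. The coefficients sum to one, $a_{j}$ decreases, $\sum_{j<t}a_{j}=2ta_{t}$, and $a_{j}\geq1/(2\sqrt j)$ for $j\geq1$. Thus
\begin{equation*}
1-m_{\ell}=2\sum_{j<t}a_{j}a_{\ell-j}\geq4ta_{t}a_{\ell}\geq\sqrt{t/\ell}\geq(k+2)^{-1/2}.
\end{equation*}
With $m_{*}=1-(k+2)^{-1/2}$, we get $\|\phi\|^{2}=\langle f',\Pi_{k}\phi\rangle\leq\sqrt{m_{*}}\,\|f'\|\,\|\phi\|$. So $\langle f',\mathcal{C}f'\rangle\leq\|\phi\|^{2}\leq m_{*}\|f\|^{2}$, which proves the theorem. \qed

\subsection{Arbitrary views}

For general $\mu$, a rigidity argument replaces the harmonic analysis. Let $(a_{ij}^{g},b_{ij}^{g})$ be the common line of $R_{i}$ and $gR_{j}$, which is almost surely well defined. Define $L_{k}$ on $\mathcal{H}_{k}$ by
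\begin{equation*}
\langle f,L_{k}f\rangle=\frac{1}{N^{2}}\sum_{i<j}\sum_{g\in G}\omega_{ij}(g)\big(f_{i}(a_{ij}^{g})-f_{j}(b_{ij}^{g})\big)^{2}.
\end{equation*}
It vanishes on $\mathbb{A}_{k}=\{(F\circ R_{i})_{i}:F\in A_{k}\}$.

\begin{proposition}\label{rigid_prop}
There is $\gamma\in(0,1]$, independent of $N$, such that the following hold with probability at least $1-Ce^{-cN}$.
\begin{enumerate}
\item $\langle f,L_{k}f\rangle\geq\gamma\dist(f,\mathbb{A}_{k})^{2}$ for $k\leq K$ and $f\in\mathcal{H}_{k}$.
\item The norm of $(F\circ R_{i})_{i}$ lies between $c\|F\|$ and $C\|F\|$ for $F\in A_{k}$, $k\leq K$. So does the norm of $(F(w_{i}))_{i}$ for $F\in B_{k}$, $k\leq2K$.
\item Let $R$ be a frame whose plane differs from those of the $R_{i}$, and let $b_{i}$ be the angle in $R$ of its common line with $R_{i}$. Then $N^{-1}\sum_{i}h(b_{i})^{2}\geq c\|h\|^{2}$ for $h\in\mathcal{P}_{k}$, $k\leq K$.
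\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{rigid_app}.

\subsection{The effect of wrong lines}

For even $k$, let $\Pi_{0}$ be the projection of $\mathcal{H}_{k}$ onto the constant section $(r^{k}\circ R_{i})_{i}$. For odd $k$, let $\Pi_{0}=0$. Put
\begin{equation*}
\bar S_{k}=p(I-\Pi_{0}-L_{k}),\qquad\Delta_{k}=S_{k}-\bar S_{k},\qquad\mathbb{A}_{k}^{\circ}=\mathbb{A}_{k}\cap\ker\Pi_{0}.
\end{equation*}

\begin{proposition}\label{noise_prop}
Condition on the frames, and let $\tau\geq C_{0}(\sqrt{\log N/N}+\delta)$. With probability at least $1-CN^{-10}$, we have $\|\Delta_{k}\|\leq\tau/4$ for all $k\leq K$. Moreover, $\E\|\Delta_{k}f\|^{2}\leq C(N^{-1}+\delta^{2})$ for every unit vector $f$ depending only on the frames.
\end{proposition}

The proof is in Appendix \ref{noise_app}. We call the intersection of the events in Propositions \ref{rigid_prop} and \ref{noise_prop} the \emph{good event}. Define
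\begin{equation*}
\varepsilon^{2}=p^{-2}\sum_{k\leq K}\sum_{f}\|\Delta_{k}f\|^{2},
\end{equation*}
where $f$ runs over an orthonormal basis of $\mathbb{A}_{k}^{\circ}$. Then
\begin{equation}\label{eps_eq}
\E\varepsilon^{2}\leq Cp^{-2}(N^{-1}+\delta^{2}),\qquad\text{and }\varepsilon\leq C\tau/p\text{ on the good event.}
\end{equation}

\begin{proposition}\label{eig_prop}
Let $\tau\leq\gamma p/2$. On the good event, for each $k\leq K$, we have $\dim E_{k}=\dim\mathbb{A}_{k}^{\circ}$, and the orthogonal projections onto these two spaces differ by at most $C\varepsilon$.
\end{proposition}

\begin{proof}
The operator $\bar S_{k}$ equals $p$ on $\mathbb{A}_{k}^{\circ}$ and is at most $p(1-\gamma)$ on its orthogonal complement. Since $\mathbb{A}_{k_{1}}^{\circ}\neq0$, Weyl's inequality gives $|\hat p-p|\leq\tau/4$. It also shows that $S_{k}$ has $\dim\mathbb{A}_{k}^{\circ}$ eigenvalues within $\tau/4$ of $p$, and that the others are at most $p(1-\gamma)+\tau/4$. The latter number is smaller than both $\hat p-\tau$ and $p-\gamma p/2$. This gives the dimension. For $f\in\mathbb{A}_{k}^{\circ}$ we have $(S_{k}-p)f=\Delta_{k}f$, so the component of $f$ orthogonal to $E_{k}$ has norm at most $2\|\Delta_{k}f\|/(\gamma p)$. As the dimensions agree, the bound on the projections follows.
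\end{proof}

\section{From eigenvectors to orientations}\label{rec_sec}

We prove Theorem \ref{main_thm}. We work on the good event. By (\ref{eps_eq}), we can make $\varepsilon$ as small as we need by reducing the constant $c$ in the theorem.

\subsection{The group}

By Propositions \ref{eig_prop} and \ref{rigid_prop}(2), $d_{k}=\dim A_{k}$. Hence Step 2 computes the true $h_{k}$, and $\widehat G=G$.

\subsection{The generators}

Let $\mathbb{B}_{k}=\{(F(w_{i}))_{i}:F\in B_{k}\}$. By (\ref{top_eq}), the map $\mathrm{ev}$ sends $\mathbb{A}_{k}$ onto $\mathbb{B}_{k}$. It kills the constant section, so it also sends $\mathbb{A}_{k}^{\circ}$ onto $\mathbb{B}_{k}$. By Proposition \ref{rigid_prop}(2), this last map has $h_{k}$ nonzero singular values, all between $c$ and $C$. Proposition \ref{eig_prop} and the perturbation bound for singular subspaces \cite[Ch.~V]{StS} show that the projections onto $\widehat B_{k}$ and $\mathbb{B}_{k}$ differ by at most $C\varepsilon$.

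Let $F_{j}\in B_{k_{j}}$ represent the projection of $y^{(j)}$ onto $\mathbb{B}_{k_{j}}$. Then the $F_j$ have bounded norms, and
\begin{equation}\label{yi_eq}
\frac1N\sum_{i}\varepsilon_{i}^{2}\leq C\varepsilon^{2},\qquad\text{where }\varepsilon_{i}=|y_{i}-y_{i}^{\circ}|,\quad y_{i}^{\circ}=(F_{1},F_{2},F_{3})(w_{i}).
\end{equation}
We claim that $(F_{1},F_{2},F_{3})=\Phi\circ Y$, with $\Phi$ in a fixed compact subset of $\mathcal{G}$.

The $F_{j}$ of a given degree are orthonormal up to $C\varepsilon$, as vectors in $\C^{N}$. This suffices in the degrees where no power of $Y_{1}$ occurs. Suppose $k=\nu k_{1}$ with $\nu\geq2$. The function $\theta$ is Lipschitz, so the vector used in Step 3 is within $C\varepsilon$ of $\theta^{\circ}=(\theta(F_{1}(w_{i})))_{i}$. The inner product of $\theta^{\circ}$ with $(F_{1}(w_{i})^{\nu})_{i}$ is
\begin{equation*}
\frac1N\sum_{i}\frac{|F_{1}(w_{i})|^{2\nu}}{1+|F_{1}(w_{i})|^{\nu}}\geq c,
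\end{equation*}
because $F_{1}(w_{i})$ is bounded and has mean square at least $1/2$. So Step 3 does define a hyperplane. The inner products of $\theta^{\circ}$ with the $F_{j}$ of degree $k$ are at most $C\varepsilon$ in absolute value. Hence these $F_{j}$, together with $F_{1}^{\nu}$, form a basis of $B_{k}$ with bounded condition number. Thus $\Phi$ has bounded coefficients, and its diagonal blocks have bounded inverses. This proves the claim.

\subsection{The equation}

Let $\Gamma^{\circ}$ be defined like $\Gamma$, with $y_{i}^{\circ}$ in place of $y_{i}$. The summand is a bounded smooth function of $y$, and the $y_{i}^{\circ}$ lie in a compact set. So $\|\Gamma-\Gamma^{\circ}\|\leq CN^{-1}\sum_i\varepsilon_{i}\leq C\varepsilon$.

For a real form $\rho'$ of weight $2k_{3}$, Proposition \ref{rigid_prop}(2) shows that $\langle\rho',\Gamma^{\circ}\rho'\rangle$ is comparable to the squared norm of $\rho'\circ\Phi\circ Y$ in $B_{2k_{3}}$. The only relations of this weight are the scalar multiples of $\rho$. Therefore $\ker\Gamma^{\circ}$ is spanned by $\rho\circ\Phi^{-1}$, and the other eigenvalues are at least $c$. It follows that
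\begin{equation*}
\|\hat\rho\circ\Phi-\kappa\rho\|\leq C\varepsilon\qquad\text{for some real }\kappa\text{ with }c\leq|\kappa|\leq C.
\end{equation*}
By Proposition \ref{normal_prop}(1), there is $\Phi'$ within $C\varepsilon$ of the identity with $\hat\rho\circ\Phi\circ\Phi'=\kappa\rho$. In particular, Step 4 can be carried out.

Whichever $\widehat\Phi$ is chosen, $\Psi=\widehat\Phi^{-1}\circ\Phi\circ\Phi'$ preserves the line $\R\rho$. By Proposition \ref{normal_prop}(2), $\Psi(Y(w))=Y(\lambda Qw)$ with $Q$ normalizing $G$. The normalization of $\widehat\Phi$ makes the norm of the leading block of $\Psi^{-1}$ comparable to one. Hence $c\leq\lambda\leq C$, and $\Psi$ has bounded coefficients.

\subsection{The orientations}

Since $\widehat\Phi^{-1}=\Psi\circ\Phi'^{-1}\circ\Phi^{-1}$, for every $i$ with $\varepsilon_{i}\leq1$ we have
\begin{equation*}
|\widehat\Phi^{-1}(y_{i})-Y(\lambda Qw_{i})|\leq C(\varepsilon_{i}+\varepsilon).
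\end{equation*}
By minimality, $|Y(\hat w_{i})-Y(\lambda Qw_{i})|$ is at most twice this bound. If $\varepsilon_{i}\leq c$, Proposition \ref{normal_prop}(3) puts $\hat w_{i}$ within $C(\varepsilon_{i}+\varepsilon)$ of a point $\lambda Qgw_{i}$, $g\in G$. The frame associated with this point is $QgR_{i}$. So
\begin{equation*}
\min_{g\in G}\|\widehat R_{i}-QgR_{i}\|_{F}\leq C(\varepsilon_{i}+\varepsilon).
\end{equation*}
For $\varepsilon_{i}>c$ the same inequality is trivial, as frames are bounded. By (\ref{yi_eq}), $\Err\leq C\varepsilon^{2}$ on the good event. Its complement has probability at most $CN^{-10}$, and there $\Err\leq8$. Now (\ref{eps_eq}) gives Theorem \ref{main_thm}. \qed

\section{Sorting a mixture}\label{mix_sec}

We prove Theorem \ref{mix_thm}. Only the degree $k=12$ is needed. The reason is that every point group has an invariant $F_{6}$ of degree six which is not constant on the sphere: $z^{6}$ for the two families, and a generator from the table otherwise.

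\subsection{The sorting algorithm}

Let $\tau=C_{0}\sqrt{\log N/N}$. For each pair $j\neq j'$, form $S_{12}$ from the other $N'=N-2$ images. Let $\hat p$ be its largest eigenvalue, and let $\widehat P$ be the projection onto the span of the eigenvectors with eigenvalue at least $\hat p-\tau$. Define $v_{j}:\mathcal{P}_{12}^{N'}\to\mathcal{P}_{12}$ by
\begin{equation*}
\langle v_{j}f,h\rangle=\frac{1}{N'}\sum_{i\neq j,j'}\big(f_{i}^{\sharp}(\alpha_{ij})h^{\sharp}(\alpha_{ji})-\bar f_{i}\bar h\big),
\end{equation*}
and define $v_{j'}$ similarly. Join $j$ and $j'$ by an edge if $\|v_{j}\widehat Pv_{j'}^{*}\|>\hat p^{3/2}\tau^{1/2}$. Output the components of this graph which have more than one vertex, remove them, and repeat on the remaining images, with $N$ replaced by their number. Stop when no edge is found.

\subsection{Analysis of one round}

Call a species \emph{dominant} if $\pi_{s}$ is maximal. We show that, with probability at least $1-CN^{-10}$, a given pair $j,j'$ is joined exactly when both images belong to the same dominant species.

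With this probability, every species makes up a fraction of the $N'$ images within $3\sqrt{\log N/N}$ of $\pi_{s}$, and satisfies Proposition \ref{rigid_prop}. Pairs from different species contribute zero to the mean of (\ref{S_eq}). The proof of Proposition \ref{noise_prop} therefore shows that $S_{12}$ is within $\tau/4$ of
\begin{equation*}
\bigoplus_{s}p\big(\pi_{s}(I-\Pi_{0,s})-L_{12,s}\big).
\end{equation*}
Here the summand $s$ acts on the images of species $s$, and $L_{12,s}$ is the part of the Laplacian coming from their pairs, normalized by $N'^{-2}$. The maximal eigenspace of this operator is the sum of the spaces $\mathbb{A}_{12,s}^{\circ}$ of the dominant species, and it is isolated by a gap of at least $cp$. Let $P$ be the projection onto it. As in Proposition \ref{eig_prop}, $cp\leq\hat p\leq Cp$ and $\|\widehat P-P\|\leq C\tau/p$, and the two projections have the same bounded rank.

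Let $\bar v_{j}$ be the mean of $v_{j}$ given the frames and species. It has norm at most $Cp$, and it involves only the images in the species of $j$. Given the frames and species, $\widehat P$ is independent of the data entering $v_{j}$. Hoeffding's inequality, applied to an orthonormal basis of the range of $\widehat P$, gives $\|(v_{j}-\bar v_{j})\widehat P\|\leq C\tau$ with probability at least $1-CN^{-10}$. Hence $\|v_{j}\widehat P-\bar v_{j}P\|\leq C\tau$. The same holds for $j'$, and so
\begin{equation}\label{score_eq}
\|v_{j}\widehat Pv_{j'}^{*}-\bar v_{j}P\bar v_{j'}^{*}\|\leq Cp\tau .
\end{equation}

The operator $\bar v_{j}P\bar v_{j'}^{*}$ is zero unless $j$ and $j'$ belong to the same dominant species $s$. Suppose that they do. Let $f\in\mathbb{A}_{12,s}^{\circ}$ come from the invariant $F$. Then $\sum_i\bar f_{i}=0$, and $f_{i}$ agrees with $F\circ R_{j}$ on all common lines. Thus $\bar v_{j}f=p\Lambda_{j}(F\circ R_{j})$, where $\Lambda_j$ is the symmetric operator with
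\begin{equation*}
\langle h,\Lambda_{j}h\rangle=\frac{1}{N'}\sum_{i\neq j,j'\text{ in species }s}\ \sum_{g\in G_s}\omega_{ij}(g)\,h(b_{ij}^{g})^{2}\geq c\|h\|^{2}.
\end{equation*}
The inequality is Proposition \ref{rigid_prop}(3). Consequently $\bar v_{j}P\bar v_{j'}^{*}=p^{2}\Lambda_{j}H\Lambda_{j'}$, where $H$ has the integral kernel
\begin{equation*}
H(\alpha,\beta)=\sum_{F}F(R_{j}u(\alpha))\,F(R_{j'}u(\beta)),
\end{equation*}
and $F$ runs over the invariants giving an orthonormal basis of $\mathbb{A}_{12,s}^{\circ}$.

Evaluate $H$ at the common line of $R_{j}$ and $R_{j'}$, spanned by a unit vector $u$. The value is $\sum_{F}F(u)^{2}$. The invariant $F_{*}=(F_{6}-F_{6}(u)r^{6})^{2}$ vanishes at $u$. By Proposition \ref{rigid_prop}(2), its mean $m_{*}$ over the unit circles of the images of species $s$ is at least $c$. So $F_{*}-m_{*}r^{12}$ gives an element of $\mathbb{A}_{12,s}^{\circ}$ of bounded norm, and has the value $-m_{*}$ at $u$. By the Cauchy--Schwarz inequality, $\sum_{F}F(u)^{2}\geq c$. Hence $\|H\|\geq c$ and $\|\bar v_{j}P\bar v_{j'}^{*}\|\geq cp^{2}$.

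When $\tau/p$ is small enough, the threshold $\hat p^{3/2}\tau^{1/2}$ lies strictly between $Cp\tau$ and $cp^{2}-Cp\tau$. By (\ref{score_eq}), the decision on the pair is correct.

\subsection{Conclusion}

By a union bound over the pairs, with probability at least $1-CN^{-8}$ the first round outputs exactly the dominant species. The images of the other species, if there are any, number at least $cN$ with overwhelming probability. Given their number, they are a sample from a mixture with fewer species. The claim on the partition follows by induction. On the event that the partition is exact, running the algorithm on an output class is the same as running it on a true species, to which Theorem \ref{main_thm} applies. \qed

\appendix

\section{Proofs}\label{proofs_sec}

\subsection{Proof of Proposition \ref{normal_prop}}\label{normal_app}

\emph{Property 1.} Listing monomials, the forms of weight $2k_{3}$ are:
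\begin{itemize}
\item for $\mathsf{C}_{n}$, the quadratic forms in $(Y_{1}^{n},Y_{2},Y_{3})$;
\item for $\mathsf{D}_{2}$, a multiple of $Y_{3}^{2}$ plus a cubic in $(Y_{1},Y_{2})$;
\item for $\mathsf{D}_{n}$ with $n\geq4$ even, a multiple of $Y_{3}^{2}$ plus $Y_{1}$ times a quadratic form in $(Y_{1}^{n/2},Y_{2})$;
\item for $\mathsf{D}_{n}$ with $n$ odd, a multiple of $Y_{1}Y_{2}^{2}$ plus a quadratic form in $(Y_{1}^{(n+1)/2},Y_{3})$;
\item for $\mathsf{T}$, a multiple of $Y_{2}^{3}$ plus a quadratic form in $(Y_{1}^{2},Y_{3})$;
\item for $\mathsf{O}$ and $\mathsf{I}$, the combinations of the three monomials of $\rho$.
\end{itemize}
Except for $\mathsf{D}_{2}$, completing squares turns a form near $\rho$ into a combination of the three monomials of $\rho$. Their exponent vectors are linearly independent, so a positive rescaling of the variables corrects the coefficients. For $\mathsf{D}_{2}$, the cubic has three simple real linear factors. A linear substitution moves them to $Y_{1},Y_{2},Y_{1}+Y_{2}$, and we then rescale. All these operations depend smoothly on the form near $\rho$.

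\emph{Property 2.} For $\mathsf{C}_{1}$, the map $\Phi$ is a similarity. In the other rows, if $\Phi$ added a power of $Y_{1}$ to a variable of higher weight, $\rho\circ\Phi$ would contain a cross term absent from $\rho$. So $\Phi$ is block diagonal.

For $\mathsf{C}_{n}$, it multiplies $Y_{1}$ by $\pm\lambda$, and $(Y_{2},Y_{3})$ by $\lambda^{n}$ times an element of $\mathrm{O}(2)$. This is realized by $\lambda Q$ with $Q\in\mathrm{O}(2)\times\mathrm{O}(1)$.

For $\mathsf{D}_{2}$, it permutes the forms $x^{2},y^{2},z^{2}$ up to scalars. These scalars are equal, since the only linear relation among the three forms on $\mathcal{N}$ is that their sum is zero. If $a$ is their value and $Y_{3}$ is multiplied by $b$, then $b^{2}=a^{3}$. So $a=\lambda^{2}$ and $b=\pm\lambda^{3}$, and we take for $Q$ a permutation matrix or its negative.

In the remaining rows $\Phi=\operatorname{diag}(a_{1},a_{2},a_{3})$, and the conditions are as follows.
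\begin{equation*}
\begin{array}{lll}
\mathsf{D}_{n} & a_{3}^{2}=a_{1}a_{2}^{2}=a_{1}^{n+1} & \Phi=(\lambda^{2},\pm\lambda^{n},\pm\lambda^{n+1})\\
\mathsf{T} & a_{3}^{2}=a_{2}^{3}=a_{1}^{4} & \Phi=(\pm\lambda^{3},\lambda^{4},\pm\lambda^{6})\\
\mathsf{O} & a_{3}^{2}=a_{1}^{3}a_{2}=a_{2}^{3} & \Phi=(\lambda^{4},\lambda^{6},\pm\lambda^{9})\\
\mathsf{I} & a_{3}^{2}=a_{2}^{3}=a_{1}^{5} & \Phi=(\lambda^{6},\lambda^{10},\pm\lambda^{15})
\end{array}
\end{equation*}
For $\mathsf{D}_{n}$, the signs are realized by $z\mapsto-z$ and the rotation by $\pi/n$ about the $z$ axis. For $\mathsf{T}$ they are realized by $-\mathrm{Id}$ and $x\leftrightarrow y$, and for $\mathsf{O}$ and $\mathsf{I}$ by $-\mathrm{Id}$. All the maps $Q$ used here normalize $G$.

\emph{Property 3.} The invariants of a finite group separate its orbits, so the fibers of $Y$ are the $G$-orbits. In particular $Y$ vanishes only at $0$, and by homogeneity it is proper.

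The group acts freely on $\mathcal{N}\setminus\{0\}$, since a rotation fixing $a+\ii b$ fixes the independent vectors $a$ and $b$. Given $w\neq0$ and a nonzero tangent vector at $w$, choose a polynomial with nonzero derivative along this vector and with zero differential at the other points of $Gw$. Its average over $G$ still has nonzero derivative along the vector, and is a polynomial in $Y$. So $Y$ is an immersion on $\mathcal{N}\setminus\{0\}$.

If Property 3 failed, there would be pairs $(w,w')$ with $w\in\Omega$, $|Y(w')-Y(w)|\to0$ and $\min_g|w'-gw|/|Y(w')-Y(w)|\to\infty$. By properness, after passing to a subsequence and moving $w'$ by $G$, both points converge to the same point of $\Omega$. This contradicts the fact that an immersion is locally bi-Lipschitz. \qed

\subsection{Proof of Proposition \ref{rigid_prop}}\label{rigid_app}

Let $M=4K+1$. Say that frames $X_{1},\dots,X_{M}$, with planes $P_{1},\dots,P_{M}$, are in \emph{general position} if no three of the planes share a line, and $P_{a}\neq gP_{b}$ for $a\neq b$ and $g\in G$. This is an open condition, and $M$ independent draws from $\mu$ satisfy it almost surely. So there are disjoint compact sets $U_{1},\dots,U_{M}$ of positive measure such that every tuple in $\mathcal{U}=U_{1}\times\dots\times U_{M}$ is in general position. With probability at least $1-Ce^{-cN}$, each $U_{a}$ contains at least $\mu(U_{a})N/2$ of the $R_{i}$. We work on this event. An \emph{anchor} is a tuple of indices $(i_{1},\dots,i_{M})$ with $R_{i_{a}}\in U_{a}$.

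\emph{Property 2.} The upper bounds are clear. A nonzero form of degree $k\leq K$ cannot vanish on $M$ distinct planes. A nonzero element of $B_{k}$ vanishes on at most $2k<M$ lines of the cone $\mathcal{N}$, and the lines $\C w(X_{a})$ are distinct. By compactness, $\sum_{a}\|F\circ X_{a}\|^{2}$ and $\sum_{a}|F(w(X_{a}))|^{2}$ are at least $c\|F\|^{2}$ on $\mathcal{U}$, in the respective cases. Now average over the anchors.

\emph{Property 3.} Let $(X_{a})\in\mathcal{U}$, and let $R$ be a frame whose plane differs from all the $P_{a}$. If $\beta_{a}$ is the angle in $R$ of its common line with $X_{a}$, then
\begin{equation}\label{sample_eq}
\|h\|^{2}\leq C\sum_{a}h(\beta_{a})^{2},\qquad h\in\mathcal{P}_{k}.
\end{equation}
Otherwise, pass to a limit of the frames and of unit vectors $h$ for which the sum tends to zero. The limiting plane differs from at least $M-1$ of the limiting $P_{a}$, and each of its lines lies in at most two of them. So the limiting $h$ vanishes on at least $2K>k$ distinct lines, which is impossible. Averaging (\ref{sample_eq}) over the anchors gives Property 3.

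\emph{Property 1.} First let $(X_{a})\in\mathcal{U}$, and let $f_{a}\in\mathcal{P}_{k}$ be such that $f_{a}$ and $f_{b}$ agree on the common line of $X_{a}$ and $gX_{b}$, for all $a\neq b$ and $g\in G$. We claim that $f_{a}=F\circ X_{a}$ for some $F\in A_{k}$.

View $f_{a}$ as a form on $P_{a}$, and let $\ell_{a}$ be a linear equation of $P_{a}$. Suppose that a form $F$ of degree $k$ restricts to $f_{b}$ for all $b<a$. Then $f_{a}-F|_{P_{a}}$ vanishes on the $a-1$ distinct lines $P_{a}\cap P_{b}$. So it is the restriction of a form of degree $k$ divisible by $\ell_{1}\cdots\ell_{a-1}$, possibly zero. Adding this form to $F$ and continuing, we obtain $F$ which restricts to every $f_{a}$. For $g\in G$, the form $F-F\circ g^{-1}$ vanishes on the lines $P_{a}\cap gP_{b}$, $b\neq a$, of which at least $2K>k$ are distinct. Hence it vanishes on every $P_{a}$, and is zero. This proves the claim.

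Write $e_{ij}=\sum_{g}(f_{i}(a_{ij}^{g})-f_{j}(b_{ij}^{g}))^{2}$, which is symmetric in $i,j$. The analogous quadratic form for a tuple in $\mathcal{U}$, summed over its pairs, depends continuously on the tuple. By the claim, its kernel has the constant dimension $\dim A_{k}$. Its least positive eigenvalue is therefore bounded below on $\mathcal{U}$. So, given $f\in\mathcal{H}_{k}$ and an anchor, there is $F\in A_{k}$ with
\begin{equation*}
\sum_{a}\|f_{i_{a}}-F\circ R_{i_{a}}\|^{2}\leq C\sum_{a<b}e_{i_{a}i_{b}}.
\end{equation*}
For $j$ outside the anchor, apply (\ref{sample_eq}) to $h=f_{j}-F\circ R_{j}$. On the common line of $R_j$ and $R_{i_{a}}$, this function is the sum of $f_{j}-f_{i_{a}}$ and $f_{i_{a}}-F\circ R_{i_{a}}$. Thus
\begin{equation*}
\|f_{j}-F\circ R_{j}\|^{2}\leq C\sum_{a}e_{ji_{a}}+C\sum_{a<b}e_{i_{a}i_{b}}.
\end{equation*}
Averaging over all $j$, we get
\begin{equation*}
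\dist(f,\mathbb{A}_{k})^{2}\leq\frac CN\sum_{a}\sum_{j\neq i_{a}}e_{ji_{a}}+C\sum_{a<b}e_{i_{a}i_{b}}.
\end{equation*}
Finally, average over the anchors. Each $i_{a}$ ranges over at least $cN$ values, so the right side becomes at most $CN^{-2}\sum_{i<j}e_{ij}\leq C\omega_{0}^{-1}\langle f,L_{k}f\rangle$. \qed

\subsection{Proof of Proposition \ref{noise_prop}}\label{noise_app}

In this proof the constants depend only on $K$ and $\sigma$. We have
\begin{equation*}
(S_{k}f)_{i}=\frac1N\sum_{j\neq i}(W_{ij}f_{i}+Z_{ij}f_{j}),\qquad Z_{ji}=Z_{ij}^{*},
\end{equation*}
where $W_{ij}$ and $Z_{ij}$ are bounded Lipschitz matrix functions of the datum of the pair. The adversary changes $\sum_{j}(\|W_{ij}\|+\|Z_{ij}\|)$ only through increments whose norms sum to at most $C\delta N$, for each $i$. By the Schur test, this changes $S_{k}$ by at most $C\delta$ in norm. So we may assume $\delta=0$.

A uniform datum contributes zero to the mean of (\ref{S_eq}). For a correct one, $\sharp$ removes the angular noise. Also
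\begin{equation*}
\frac{1}{N^{2}}\sum_{i<j}\bar\psi(f_{i},f_{j})=\|f\|^{2}-\Big(\frac1N\sum_{i}\bar f_{i}\Big)^{2}-\frac{1}{N^{2}}\sum_{i}\big(\|f_{i}\|^{2}-\bar f_{i}^{2}\big).
\end{equation*}
Hence $\|\E S_{k}-\bar S_{k}\|\leq1/N$.

Each diagonal block of $S_{k}-\E S_{k}$ is an average of independent, centered, bounded matrices. By Hoeffding's inequality, all these blocks have norm at most $C\sqrt{\log N/N}$, with probability at least $1-CN^{-10}$.

For a fixed unit vector $f$, the off-diagonal part of $\langle f,(S_{k}-\E S_{k})f\rangle$ is a sum of independent centered terms, bounded by $CN^{-2}\|f_{i}\|\,\|f_{j}\|$. It exceeds $t$ in absolute value with probability at most $2e^{-cN^{2}t^{2}}$. A $1/4$-net of the unit sphere of $\mathcal{H}_{k}$ can be chosen with at most $9^{(K+1)N}$ points. So the off-diagonal part has norm at most $C/\sqrt N$, with probability at least $1-2e^{-N}$. This proves the first assertion.

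For the second, $((S_{k}-\E S_{k})f)_{i}$ is a sum of independent centered terms of norm at most $CN^{-1}(\|f_{i}\|+\|f_{j}\|)$. Adding the variances gives $\E\|(S_{k}-\E S_{k})f\|^{2}\leq C/N$. \qed

\subsection{Proof of Theorem \ref{lower_thm}}

For $i\neq j$, consider the finite sets of $2\times2$ matrices
\begin{equation*}
\mathcal{D}_{ij}=\{R_{i}^{T}gR_{j}:g\in G\},\qquad\widehat{\mathcal{D}}_{ij}=\{\widehat R_{i}^{T}g\widehat R_{j}:g\in\widehat G\}.
\end{equation*}
Let $\eta_{ij}$ be their Hausdorff distance in the Frobenius norm. If $\widehat G$ is conjugate to $G$, then $\eta_{ij}$ is at most the sum of the errors of $\widehat R_{i}$ and $\widehat R_{j}$ after optimal alignment. In any case $\eta_{ij}^{2}\leq8$. So the average of $\eta_{ij}^{2}$ over the pairs is at most $4\Err$, and it suffices to bound each $\E\eta_{ij}^{2}$ from below.

Let $J_{t}$ be the rotation of $\R^{2}$ by $t$. We compare the given frames with those in which $R_{i}$ is replaced by $R_{i}J_{t}$. This replacement preserves their joint law, and turns $\mathcal{D}_{ij}$ into $J_{t}^{T}\mathcal{D}_{ij}$. Choose $t_{0}\in(0,1]$ such that, with probability at least $1/2$, distinct elements of $\mathcal{D}_{ij}$ are at least $3t_{0}$ apart. Every $D\in\mathcal{D}_{ij}$ has $1\leq\|D\|_{F}\leq\sqrt2$, because two planes share a line, and $\|J_{t}^{T}D-D\|_{F}=2\sin(t/2)\|D\|_{F}$. On that event, the Hausdorff distance between $\mathcal{D}_{ij}$ and $J_{t}^{T}\mathcal{D}_{ij}$ is thus at least $t/2$ for $0<t\leq t_{0}$.

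Given the frames, the replacement only shifts the $N-1$ angles $\alpha_{il}$, $l\neq i$, by $t$. Each datum has density $1-p+p\varphi$, where $\varphi$ is a mixture of wrapped Gaussians. Since $\sigma>0$, we have $\varphi\geq c$ and $|\nabla\varphi|\leq C$. The $\chi^{2}$ divergence between a datum and its shift is therefore at most $Cp^{2}t^{2}$. For $t=c\min\{1,1/(p\sqrt N)\}$, the two conditional laws of the whole data are at total variation distance at most $1/2$.

On the event above, any estimate is at distance at least $t/4$ from one of the two sets. So the two conditional expectations of $\eta_{ij}^{2}$ sum to at least $t^{2}/32$. Averaging over the frames gives $\E\eta_{ij}^{2}\geq t^{2}/128$. \qed

\begin{thebibliography}{99}

\bibitem{AS} Y. Aizenbud and Y. Shkolnisky, \emph{A max-cut approach to heterogeneity in cryo-electron microscopy}, arXiv:1609.01100.

\bibitem{Bal} A. Balanov, T. Bendory, D. Edidin, J. Katz, S. Kreymer and N. Sharon, \emph{Provable method of moments for cryo-EM}, arXiv:2610.17892.

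\bibitem{BCLS} A. S. Bandeira, Y. Chen, R. R. Lederman and A. Singer, \emph{Non-unique games over compact groups and orientation estimation in cryo-EM}, Inverse Problems 36 (2020).

\bibitem{CSSS} R. R. Coifman, Y. Shkolnisky, F. J. Sigworth and A. Singer, \emph{Reference free structure determination through eigenvectors of center of mass operators}, Appl. Comput. Harmon. Anal. 28 (2010).

\bibitem{FGZ} Y. Fan, T. Gao and Z. Zhao, \emph{Representation theoretic patterns in multi-frequency class averaging for three-dimensional cryo-electron microscopy}, arXiv:1906.01082.

\bibitem{GS} A. S. Geva and Y. Shkolnisky, \emph{A common lines approach for ab initio modeling of molecules with tetrahedral and octahedral symmetry}, SIAM J. Imaging Sci. 16 (2023).

\bibitem{HS} R. Hadani and A. Singer, \emph{Representation theoretic patterns in three dimensional cryo-electron microscopy I: The intrinsic reconstitution algorithm}, Ann. of Math. 174 (2011); arXiv:0910.3009.

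\bibitem{Kl} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, 1884.

\bibitem{LS} R. R. Lederman and A. Singer, \emph{A representation theory perspective on simultaneous alignment and classification}, arXiv:1607.03464.

\bibitem{MDVK} T. Muller, A. L. Duncan, E. J. Verbeke and J. Kileel, \emph{Algebraic constraints and algorithms for common lines in cryo-EM}, arXiv:2403.16879.

\bibitem{N} F. Natterer, \emph{The Mathematics of Computerized Tomography}, SIAM, 2001.

\bibitem{PS} G. Pragier and Y. Shkolnisky, \emph{A common lines approach for ab-initio modeling of cyclically-symmetric molecules}, arXiv:1901.10888.

\bibitem{RS} E. Rosen and Y. Shkolnisky, \emph{Common lines ab-initio reconstruction of $D_{2}$-symmetric molecules}, arXiv:1904.00757.

\bibitem{SX} N. Sharon and S. Xu, \emph{Distribution-free symmetry detection in multi-reference alignment at low SNR}, arXiv:2611.11872.

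\bibitem{SSWY} Y. Shi, A. Singer, J. Wang and R. Yang, \emph{Orientation estimation of cryo-EM images for molecules with arbitrary symmetry by semidefinite programming}, arXiv:2610.18691.

\bibitem{SS} A. Singer and Y. Shkolnisky, \emph{Three-dimensional structure determination from common lines in cryo-EM by eigenvectors and semidefinite programming}, SIAM J. Imaging Sci. 4 (2011).

\bibitem{Sp} T. A. Springer, \emph{Invariant Theory}, Lecture Notes in Math. 585, Springer, 1977.

\bibitem{StS} G. W. Stewart and J.-G. Sun, \emph{Matrix Perturbation Theory}, Academic Press, 1990.

\bibitem{VG} B. K. Vainshtein and A. B. Goncharov, \emph{Determination of the spatial orientation of arbitrarily arranged identical particles of unknown structure from their projections}, Soviet Phys. Dokl. 31 (1986).

\bibitem{VH} M. van Heel, \emph{Angular reconstitution: a posteriori assignment of projection directions for 3D reconstruction}, Ultramicroscopy 21 (1987).

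\end{thebibliography}

\end{document}
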